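\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\R}{\mathbb{R}}

\title[Convergence to double zone diagrams]{A short proof of the convergence theorem for double zone diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zone diagram is a tuple of regions defined by a fixed point equation. Asano,
Matou\v{s}ek and Tokuyama proposed to approximate it by an inner and an outer
sequence. Reem proved that, for positively separated closed sites in a proper
geodesic space with the geodesic inclusion property, the limits of these
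sequences are the least and the greatest double zone diagrams. We give a
self-contained proof of about one page, whose main step is a compactness
argument in a single ball. It needs only that the sites be disjoint and locally
finite. We also show that the theorem fails in the plane with the maximum norm,
which answers a question of Reem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In a Voronoi diagram, a point belongs to the region of a site when no other
\emph{site} is closer to it. In a zone diagram, it belongs to that region when
no other \emph{region} is closer to it than the site is. The regions thus
determine one another, and together they solve an equation $R=\Dom(R)$. The
solutions of the weaker equation $R=\Dom^2(R)$ are the double zone diagrams.

Zone diagrams are due to Asano, Matou\v{s}ek and Tokuyama \cite{AMT}, who
treated finitely many point sites in the Euclidean plane. They showed that
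iterating $\Dom$, starting from the sites, approximates the unique zone diagram
alternately from inside and from outside. Reem and Reich \cite[Theorem 5.5]{RR}
obtained a least and a greatest double zone diagram in every metric space from
the Knaster--Tarski theorem. Their argument does not tell whether the iteration
reaches these diagrams.

For finitely many sites in a finite dimensional strictly convex normed space, an
adaptation of the convergence argument of \cite{AMT} is sketched by Kawamura,
Matou\v{s}ek and Tokuyama in an appendix to \cite{KMT}. Imai, Kawamura,
Matou\v{s}ek, Reem and Tokuyama \cite[Proposition 5]{IKMRT} treat a related
iteration, for two sites, in the same spaces. The general result is the main
theorem of Reem \cite[Theorem 5.2]{Reem}. It covers any number of positively
separated closed sites in a proper geodesic space whose geodesics do not branch.

\subsection{Contributions}
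We give a short proof of Reem's theorem, directly from the definitions and with
a weaker assumption on the sites. The original proof passes to the limit inside
the mapping $\Dom$, and must first control the shape and the mutual distances of
the approximating regions. We show instead that one suitable closed ball is free
of all competing regions after finitely many iterations. The only estimate on
the iterates that this requires is the inequality which defines a Voronoi cell.

Two ingredients are borrowed. The monotonicity arguments, including the
treatment of two sites, go back to \cite{AMT,RR} and are also used in
\cite{Reem}. The device of breaking a tie by moving towards a nearest point of
the site appears in \cite[Lemma 6]{IKMRT} and in the appendix of \cite{KMT}
mentioned above, and for geodesic spaces in \cite[Proposition 8.6]{Reem}; see
also \cite[Section 3]{FV}.

\subsection{Paper layout}
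Section \ref{sec:def} fixes the terminology. The theorem is stated in Section
\ref{sec:thm} and proved in Section \ref{sec:proofs}. Section \ref{sec:end},
which the proof does not use, contains the counterexample for the maximum norm.

\section{Notation and definitions}\label{sec:def}

Let $(X,d)$ be a metric space, let $K$ be an index set with at least two
elements, possibly infinite, and let $P=(P_k)_{k\in K}$ be a tuple of nonempty
closed subsets of $X$, the \emph{sites}. Inclusions, unions, intersections and
closures of tuples are understood componentwise. We write
$d(x,A):=\inf_{a\in A}d(x,a)$ and $d(A,A'):=\inf_{a\in A}d(a,A')$.

\begin{defin}
For a tuple $R=(R_k)_{k\in K}$ of nonempty subsets of $X$, let $\Dom(R)$ be the
tuple with components
\begin{equation}\label{eq:Dom}
\Dom(R)_k:=\{x\in X:\ d(x,P_k)\le d(x,y)\text{ for all }j\ne k
\text{ and all }y\in R_j\}.
\end{equation}
We call $R$ a zone diagram if $R=\Dom(R)$, and a double zone diagram if
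$R=\Dom^2(R)$.
\end{defin}

\begin{defin}
The inner and outer approximations are given by
\[
I^{(0)}:=P,\qquad O^{(n)}:=\Dom(I^{(n)}),\qquad I^{(n+1)}:=\Dom(O^{(n)})
\qquad(n\ge0),
\]
and their limits are
\[
m:=\overline{\bigcup_{n\ge0}I^{(n)}},\qquad M:=\bigcap_{n\ge0}O^{(n)}.
\]
\end{defin}

\begin{defin}
The space $X$ is proper if its closed balls are compact. A segment $[u,z]$ is an
isometric image in $X$ of a compact real interval, with endpoints $u$ and $z$;
we put $[u,z):=[u,z]\setminus\{z\}$. The space is geodesic if every two points
are joined by a segment. It has the geodesic inclusion property if, whenever two
segments $[u,z]$ and $[v,z]$ share a point other than $z$, either $u\in[v,z]$ or
$v\in[u,z]$.
\end{defin}

In a proper space the distance from a point to a nonempty closed set is
attained, by compactness. Also, a path whose length equals the distance between
its endpoints is a segment. Indeed, its arc length parametrization is
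$1$-Lipschitz, and if it strictly decreased some distance, then by the triangle
inequality the distance between the endpoints would be less than the length.

\section{The convergence theorem}\label{sec:thm}

\begin{thm}\label{thm:main}
Let $X$ be a proper geodesic space with the geodesic inclusion property. Assume
that the sites are pairwise disjoint and that every ball meets only finitely
many of them. Then
\[
\Dom(m)=M,\qquad \Dom(M)=m,
\]
$m$ is the least double zone diagram, and $M$ is the greatest one. If
$K=\{1,2\}$, then $(m_1,M_2)$ and $(M_1,m_2)$ are zone diagrams.
\end{thm}

This contains \cite[Theorem 5.2]{Reem}, where the assumption on the sites is
$\delta:=\inf_{j\ne k}d(P_j,P_k)>0$. Such sites are disjoint, and a compact ball
cannot contain infinitely many points at mutual distances at least $\delta$.

\begin{cor}[cf.\ {\cite[Corollaries 5.3 and 5.4]{Reem}}]\label{cor:main}
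Assume the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item If $X$ is compact, then $I^{(n)}_k\to m_k$ and $O^{(n)}_k\to M_k$ in the
Hausdorff distance for each $k\in K$.
\item If $m=M$, then this tuple is the only zone diagram.
\end{enumerate}
\end{cor}

The difficulty of the theorem lies in the inclusion $\Dom(M)\subseteq m$. In
\cite{Reem} it is derived from the following chain of results:
\begin{itemize}
\item lower bounds for the distances between the components of the iterates
(Lemma 8.9);
\item the closedness of $\bigcup_{j\ne k}O^{(n)}_j$, and the interchange of this
union with the intersection over $n$ (Proposition 8.11);
\item the convergence of the distances to decreasing closed sets (Lemma 8.7);
\item a description of dominance regions as closures (Theorem 7.1);
\item the continuity of dominance regions along decreasing sequences
(Lemma 8.10, which extends \cite[Lemma 3.1]{AMT}).
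\end{itemize}
Step 2 of the next section replaces this chain.

\section{Proofs of the convergence theorem and its corollary}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\textbf{Step 1: $\Dom(m)=M$ and $m\subseteq\Dom(M)$.}
By \eqref{eq:Dom}, the mapping $\Dom$ reverses inclusions, and each $\Dom(R)$ is
closed and contains $P$. Applying $\Dom$ repeatedly to
$I^{(0)}\subseteq I^{(1)}$ shows that $I^{(n)}$ increases and $O^{(n)}$
decreases. For fixed $x$, the inequality in \eqref{eq:Dom} is a closed condition
on $y$, so it holds on $m_j$ exactly when it holds on every $I^{(n)}_j$. Hence
$\Dom(m)=\bigcap_n\Dom(I^{(n)})=M$. Moreover,
$I^{(n+1)}=\Dom(O^{(n)})\subseteq\Dom(M)$ for all $n$, so $m\subseteq\Dom(M)$.

\medskip\noindent
\textbf{Step 2: $\Dom(M)\subseteq m$.}
Let $z\in\Dom(M)_k$, and let $p$ be a point of $P_k$ nearest to $z$. If $z=p$,
then $z\in m_k$. Otherwise choose a segment $[p,z]$. Since $z$ lies in the
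closure of $[p,z)$, it suffices to show that each $x\in[p,z)$ belongs to some
$I^{(n)}_k$. Let $B$ be the closed ball with center $x$ and radius $r:=d(x,p)$.
For every $j\ne k$, the definition of $O^{(0)}=\Dom(P)$ gives
\begin{equation}\label{eq:Vor}
d(y,P_j)\le d(y,p)\qquad\text{for all }y\in O^{(0)}_j.
\end{equation}

\emph{The ball $B$ misses $M_j$ for every $j\ne k$.} Suppose that
$y\in B\cap M_j$. Since $z\in\Dom(M)_k$,
\[
d(z,p)\le d(z,y)\le d(z,x)+d(x,y)\le d(z,x)+d(x,p)=d(z,p),
\]
so equality holds throughout. A segment from $y$ to $x$ followed by one from $x$
to $z$ is therefore a segment $[y,z]$, and it shares the point $x\ne z$ with
$[p,z]$. By the geodesic inclusion property, one of these two segments contains
both $y$ and $p$. These points are equally far from the endpoint $z$, so $y=p$.
Now \eqref{eq:Vor} gives $p\in P_j$, which is impossible because the sites are
disjoint.

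\emph{The ball $B$ meets $O^{(0)}_j$ for only finitely many $j\ne k$.} Indeed,
if $y\in B\cap O^{(0)}_j$, then $d(x,P_j)\le d(x,y)+d(y,p)\le3r$ by
\eqref{eq:Vor}, and only finitely many sites are this close to $x$.

For each of these finitely many $j$, the compact sets $B\cap O^{(n)}_j$ decrease
to $B\cap M_j=\emptyset$, so they are eventually empty. Hence there is one $n$
such that $B$ misses $O^{(n)}_j$ for all $j\ne k$. Every point $y$ of these sets
satisfies $d(x,P_k)\le r<d(x,y)$, and so $x\in\Dom(O^{(n)})_k=I^{(n+1)}_k$.

\medskip\noindent
\textbf{Step 3: the remaining assertions.}
We have shown that $\Dom$ exchanges $m$ and $M$, so both are double zone
diagrams. Let $R$ be any double zone diagram. Then $R$ is closed and contains
$P$, and $P\subseteq\Dom(R)$ gives $R=\Dom^2(R)\subseteq\Dom(P)$. Thus
$I^{(0)}\subseteq R\subseteq O^{(0)}$. Applying $\Dom^2$ repeatedly yields
$I^{(n)}\subseteq R\subseteq O^{(n)}$ for all $n$, whence
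$m\subseteq R\subseteq M$.

If $K=\{1,2\}$, then $\Dom(R)_1$ depends only on $R_2$, and $\Dom(R)_2$ only on
$R_1$. Therefore $\Dom(m_1,M_2)=(\Dom(M)_1,\Dom(m)_2)=(m_1,M_2)$, and
symmetrically for $(M_1,m_2)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:main}]
(a) For $\epsilon>0$, each of
\[
\{x\in m_k: d(x,I^{(n)}_k)\ge\epsilon\},\qquad
\{x\in O^{(n)}_k: d(x,M_k)\ge\epsilon\}
\]
is a decreasing sequence of compact sets with empty intersection, and so is
eventually empty. Since $I^{(n)}_k\subseteq m_k$ and $M_k\subseteq O^{(n)}_k$,
both Hausdorff distances are then at most $\epsilon$.

(b) We have $\Dom(m)=M=m$. Any zone diagram is a double zone diagram, and hence
lies between $m$ and $M$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\begin{remark}
Reem \cite[Remark 9.4]{Reem} asked whether the theorem extends to all proper
geodesic spaces, or at least to all finite dimensional normed spaces. It does
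not, even for two positively separated sites. (For the different iteration of
\cite{IKMRT}, a failure under the $\ell_1$ norm is noted in Section 4 of that
paper.)

In $(\R^2,\ell_\infty)$ take $P_1:=(-\infty,0]\times\R$ and $P_2:=L\cup L'$,
where
\[
L:=\{1\}\times(-\infty,0],\qquad L':=\{3\}\times[3,\infty).
\]
Let $a_0:=3/2$ and $a_{n+1}:=(3+a_n)/4$, so that $a_n$ decreases strictly to
$1$. Put $W_n:=(-\infty,a_n]\times[5/2,\infty)$. For $w=(s,t)$ we have
$d(w,W_n)=\max\{0,s-a_n,5/2-t\}$, whereas $d(w,L)\ge\max\{s-1,t\}$ and
$d(w,L')\ge\max\{3-s,3-t\}$. Consequently $d(w,W_n)<d(w,P_2)$ whenever
\begin{equation}\label{eq:test}
t>5/4\quad\text{and}\quad\max\{3-s,3-t\}>\max\{0,s-a_n\}.
\end{equation}
We prove by induction that for all $n\ge0$:
\begin{enumerate}[(i)]
\item $I^{(n)}_2$ contains the ray $\{2a_n\}\times[2a_n,\infty)$ and misses the
quadrant $(-\infty,2a_n)\times(5/2-a_n,\infty)$;
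\item $W_n\subseteq O^{(n)}_1\subseteq(-\infty,a_n]\times\R$.
\end{enumerate}

For $n=0$, (i) holds by the choice of $P_2$. Assume (i) for some $n$. Points
$(s,t)$ with $s\le0$ lie in $P_1\subseteq O^{(n)}_1$. A point with $s>0$ lies in
$O^{(n)}_1$ exactly when the open square $(0,2s)\times(t-s,t+s)$ misses
$I^{(n)}_2$. If $(s,t)\in W_n$, this square lies in the quadrant of (i). If
$s>a_n$, it meets $L$ when $t<s$, and it meets the ray of (i) when $t\ge s$.
This proves (ii).

Next, $c:=2a_{n+1}$ is the midpoint of $[a_n,3]$. A point $(c,t)$ with $t\ge c$
has distance $3-c$ from $L'$, and by (ii) it has at least that distance from
$O^{(n)}_1$. So it lies in $I^{(n+1)}_2$. A point $(s,t)$ with $s<c$ and
$t>5/2-a_{n+1}\ge11/8$ satisfies \eqref{eq:test}. Since
$W_n\subseteq O^{(n)}_1$, it does not lie in $I^{(n+1)}_2$. This proves (i) for
$n+1$.

Now let $z:=(7/3,4/3)$. By (ii), $M_1\subseteq(-\infty,1]\times\R$, so
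$d(z,M_1)\ge4/3=d(z,L)$, and therefore $z\in\Dom(M)_2$. On the other hand, every
$w$ with $d(w,z)<1/12$ satisfies \eqref{eq:test} for all $n$, and so lies in no
$I^{(n+1)}_2$. Thus $z\notin m_2$. Step 1 of the proof is valid in every metric
space, so $\Dom^2(m)=\Dom(M)\ne m$. Hence $m$ is not a double zone diagram.
\end{remark}

\begin{remark}
The number $n$ in Step 2 comes from compactness, and the proof gives no bound on
it. The problem of estimating the rate of convergence
\cite[Remark 9.2]{Reem} is not settled here.
\end{remark}

\end{document}
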